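\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Maximum Lagrangian of a 4-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl and F\"uredi conjectured that an initial segment of the colexicographic order has the largest Lagrangian among $r$-graphs with $m$ edges. For large $m$ this is known to be true when $r=3$, and it is known to fail for infinitely many $m$ when $r\ge4$.

We determine the maximum for $r=4$ and all large $m$. In the range left open by earlier work, every extremal 4-graph is one of two explicit 4-graphs: the colex segment, or one built from a modified quasi-star. We locate the transition between them and show that, for a positive proportion of orders, they exchange places more than once.
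\end{abstract}

\section{Introduction}

Let $G$ be an $r$-graph. Given weights $x_i$ on its vertices, write $x^e=\prod_{i\in e}x_i$. The \emph{Lagrangian} $\lambda(G)$ is the maximum of $\sum_{e\in G}x^e$ over nonnegative weights with sum $1$. We consider two questions.
\begin{enumerate}
\item How large can $\lambda(G)$ be if $G$ has $m$ edges?
\item Which $r$-graphs with $m$ edges reach this value?
\end{enumerate}
We write $\Lambda_r(m)$ for the maximum and call the $r$-graphs that reach it \emph{extremal}. Isolated vertices of $G$ are ignored.

In 1989 Frankl and F\"uredi \cite{FF} conjectured that the first $m$ sets in the colexicographic (colex) order form an extremal $r$-graph. For $r=2$ this follows from the theorem of Motzkin and Straus \cite{MS}. The strongest results we know for $r\ge3$ are those of Gruslys, Letzter and Morrison. In each of them $t$ is large in terms of $r$.
\begin{description}
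\item[Principal range \cite{GLM1}.] If $\binom{t-1}{r}\le m\le\binom tr-\binom{t-2}{r-2}$, then $\Lambda_r(m)=\lambda(K^{(r)}_{t-1})$, as conjectured.
\item[Counterexamples \cite{GLM1}.] For $r\ge4$ there is $\alpha_r>0$ such that the conjecture fails when $m=\binom tr-\binom{t-2}{r-2}+s$ and $r\le s\le\alpha_r\binom{t-2}{r-2}$.
\item[Triples \cite{GLM2}.] For $r=3$ the conjecture holds for all large $m$.
\end{description}
Thus $r=4$ is the first case in which the true answer is not the conjectured one. It remains to treat
\begin{equation}\label{eq:range}
m=\binom t4-N+s,\qquad 1\le s\le N,\qquad\text{where } n=t-2,\quad N=\binom n2 .
\end{equation}
To our knowledge, the maximum was previously known only near the ends of this range.

Our first main result, Theorem \ref{thm:main}, shows that every extremal 4-graph in the range (\ref{eq:range}) is one of two explicit 4-graphs. With the principal range, this determines $\Lambda_4(m)$ for all large $m$. Our second, Theorem \ref{thm:which}, compares the two. Corollary \ref{cor:FF} shows that the conjecture fails on asymptotically half of the range, and Corollary \ref{cor:density} shows that the failures need not be consecutive. We do not compute how large $t$ must be, and we do not treat $r\ge5$.

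We briefly describe the other work on which this paper rests. Talbot \cite{Ta} proved the conjecture for $r=3$ and almost all $m$, and Tyomkyn \cite{Ty} did so for every $r$. Gruslys, Letzter and Morrison \cite{GLM1,GLM2} found the connection that we exploit: for a nearly complete $r$-graph of given size, the Lagrangian is governed to leading order by the sum $P_2$ of the squares of the degrees.

For graphs of given order and size, Ahlswede and Katona \cite{AK} proved that $P_2$ is maximized by the quasi-star or the quasi-complete graph. Peled, Petreschi and Sterbini \cite{PPS} and Byer \cite{By} restricted the maximizers to six types. \'Abrego, Fern\'andez-Merchant, Neubauer and Watkins \cite{AFNW} decided when each type is optimal, using the diagonals of the adjacency matrix. Their description of the ties is what an exact result on Lagrangians needs. The ties are broken by terms of higher order, and the winner is not always one of the two graphs of Ahlswede and Katona.

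\section{Statements of the main results}

\subsection{Shifted families and diagonals}

A family of $r$-subsets of $[t]$ is \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. Shifted graphs are threshold graphs. Let $I_j(B)$ be the number of unordered pairs of members of $B$ that share exactly $j$ points. If $B$ is shifted, counting each such pair at its larger member gives
\begin{equation}\label{eq:diag}
I_{r-1}(B)=\sum_{e\in B}\Bigl(\sum_{i\in e}i-\binom{r+1}2\Bigr).
\end{equation}
For $r=2$ this is the diagonal formula of \cite[Lemma 2]{AFNW}. It says that sliding edges along the diagonals $i+j=\text{const}$, from one shifted graph to another, preserves $P_2$.

Let $\Sigma_k$ be the graph on $n$ vertices with $k$ \emph{hubs}, adjacent to all other vertices, and no further edges. We write $|F|$ for the number of edges of a graph $F$. For $1\le s\le N$, let $k$ be least with $|\Sigma_k|\ge s$, and put $\ell=|\Sigma_k|-s$. The \emph{quasi-star} $\QS(n,s)$ is $\Sigma_k$ minus $\ell$ edges from one hub to non-hubs. The \emph{quasi-complete graph} $\QC(n,s)$ consists of the first $s$ pairs in colex order. Their values of $P_2$ are denoted by $S(n,s)$ and $C(n,s)$.

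The \emph{modified quasi-star} $\QS^*(n,s)$ is defined by the first rule that applies.
\begin{description}
\item[(a)] If $2\le\ell\le k$, delete from $\Sigma_k$ exactly $\ell$ edges at one non-hub.
\item[(b)] If $s=|\Sigma_{k-1}|+3$, add to $\Sigma_{k-1}$ a triangle on non-hubs.
\item[(c)] Otherwise take $\QS(n,s)$.
\end{description}
These are the graphs $\pi_{1.2}$, $\pi_{1.3}$ and $\pi_{1.1}$ of \cite[Theorem 2]{AFNW}. They arise from the quasi-star by sliding along diagonals, so $P_2(\QS^*(n,s))=S(n,s)$.

\subsection{Extremal 4-graphs}

Let $H$ be a graph on the $n$ vertices $3,\dots,t$. Let $G(H)$ consist of all 4-subsets of $[t]$ that do not contain $\{1,2\}$, together with the sets $\{1,2,i,j\}$ for $ij\in H$. If $|H|=s$, then $G(H)$ has $m$ edges, with $m$ as in (\ref{eq:range}). The colex segment is isomorphic to $G(\QC(n,s))$.

\begin{theorem}\label{thm:main}
Let $t$ be sufficiently large and let $m$ be as in (\ref{eq:range}). Every extremal 4-graph with $m$ edges is isomorphic to $G(\QC(n,s))$ or to $G(\QS^*(n,s))$. In particular,
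\[
\Lambda_4(m)=\max\bigl\{\lambda(G(\QC(n,s))),\ \lambda(G(\QS^*(n,s)))\bigr\}.
\]
\end{theorem}

Each candidate has at most five classes of interchangeable vertices, so its Lagrangian is the maximum of an explicit quartic in at most five variables.

\subsection{Colex versus the modified quasi-star}

Put $\gamma=\frac29(3-2\sqrt2)\approx0.0381$.

\begin{theorem}\label{thm:which}
There are constants $K_1\ge1$ and $K_2$ such that the following hold for large $t$.
\begin{enumerate}
\item If $s<N/2-K_1n$, the only extremal 4-graph is $G(\QS^*(n,s))$.
\item If $s>N/2+K_1n$, the only extremal 4-graph is $G(\QC(n,s))$.
\item Let $|s-N/2|\le K_1n$ and $\Delta=S(n,s)-C(n,s)-\gamma n^2$. The only extremal 4-graph is $G(\QS^*(n,s))$ if $\Delta>K_2n$, and it is $G(\QC(n,s))$ if $\Delta<-K_2n$.
\end{enumerate}
\end{theorem}

When $|\Delta|\le K_2n$ in part 3, one has to compare the two Lagrangians of Theorem \ref{thm:main} directly.

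\begin{corollary}\label{cor:FF}
For $r=4$ and large $t$, the Frankl--F\"uredi conjecture holds for $s\le3$, fails for $4\le s<N/2-K_1n$, and holds for $s>N/2+K_1n$.
\end{corollary}

\begin{corollary}\label{cor:density}
Consider those $t$ for which the values of $s$ at which the conjecture fails do not form an interval. This set of integers has lower density at least $\frac{\sqrt5}{3}(\sqrt2-1)\approx0.3087$.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}

From now on $t$ is large and $m$ satisfies (\ref{eq:range}). The theorem follows at once from three lemmas, proved in Sections \ref{sec:support}, \ref{sec:pair} and \ref{sec:link}.

\begin{lemma}\label{lem:support}
An extremal 4-graph has exactly $t$ vertices. Every optimal weighting, scaled to have sum $t$, satisfies $0<x_i\le3$ and $\sum(x_i-1)^2=O(1)$.
\end{lemma}

\begin{lemma}\label{lem:pair}
Some two vertices of an extremal 4-graph lie in all of its non-edges.
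\end{lemma}

\begin{lemma}\label{lem:link}
There is a constant $K_1\ge1$ with the following property. If $G(H)$ is extremal, then either $H\cong\QS^*(n,s)$ and $s\le N/2+K_1n$, or $H\cong\QC(n,s)$ and $s\ge N/2-K_1n$.
\end{lemma}

We record two tools. Let $\sigma_j$ and $p_j$ be the elementary symmetric polynomials and the power sums. If $\delta$ has $k$ coordinates with sum $0$, Newton's identities give
\begin{equation}\label{eq:newton}
\begin{aligned}
\sigma_4(\one+\delta)&=\tbinom k4-\tfrac12\tbinom{k-2}2p_2(\delta)+\tfrac{k-3}3p_3(\delta)+\tfrac18p_2(\delta)^2-\tfrac14p_4(\delta),\\
\sigma_3(\one+\delta)&=\tbinom k3-\tfrac{k-2}2p_2(\delta)+\tfrac13p_3(\delta).
\end{aligned}
\end{equation}
We write $\Pi$ for the orthogonal projection onto the vectors with sum $0$. An unmarked norm is Euclidean.

\begin{lemma}\label{lem:nu}
Let $D$ consist of $u$ sets of size $r$, and let $\nu$ count the pairs of members sharing fewer than $r-1$ points. Then $P_2(D)\le(r-1)u^2+u-2\nu$, with equality if $\nu=0$ or $r=2$. If $\nu>0$, then $\nu\ge u/6$. If $\nu=0$, the members have $r-1$ common points or lie in a set of size $r+1$.
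\end{lemma}

\begin{proof}
The first claim follows from $P_2(D)=\sum_{e,f}|e\cap f|$. If $|e\cap f|<r-1$, at most four $r$-sets share $r-1$ points with both $e$ and $f$, so $\nu\ge\max\{1,u-5\}$. The last claim is the standard description of the cliques of the Johnson graph.
\end{proof}

\section{Proof of Lemma \ref{lem:support}}\label{sec:support}

Bounds on the support of this kind are due to Tyomkyn \cite{Ty} and to Gruslys, Letzter and Morrison \cite{GLM1}. We include a proof for our range.

Let $G$ be extremal and $\lambda=\lambda(G)$. In any $G(H)$, give vertices $1$ and $2$ half the weight of the others. Since $s\ge1$, this shows that
\[
24\lambda>24\lambda(K^{(4)}_{t-1})=1-6/t+O(t^{-2}).
\]
Let $x$ be an optimal weighting of $G$ with sum $1$, and let its support $V$ have size $T$. Maclaurin's inequality gives $T\ge t$.

By the Lagrange conditions, the link of each $i\in V$ has weight $4\lambda$. This weight is at most $(1-x_i)^3/6$, so $x_i\le3/t$. Hence each $i\in V$ has degree $\Omega(t^3)$, and $T=O(t)$. The triples missing from the link of $i$ have total weight at most $1/6-4\lambda=O(1/t)$. Also $24\lambda\le24\sigma_4(x)=1-6p_2(x)+O(t^{-2})$, so
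\begin{equation}\label{eq:p2}
p_2(x)\le1/t+O(t^{-2}).
\end{equation}

Fix a small $\varepsilon>0$. Call $i\in V$ \emph{big} if $x_i\ge\varepsilon/t$ and \emph{small} otherwise. Let there be $h$ big and $k$ small vertices. The small vertices weigh at most $\varepsilon k/t\le1/2$ in total, so $h\ge t/6$. Each $i\in V$ lies in $O(t^2)$ non-edges whose other three vertices are big. Therefore
\[
\tbinom t4\ge m\ge\tbinom h4+k\tbinom h3-O(t^3).
\]
Since $\binom t4-\binom h4\le(t-h)\binom t3$, this gives $h\le t-ck+O(1)$ for an absolute constant $c>0$. On the other hand $hp_2(x)\ge(1-\varepsilon k/t)^2$, so (\ref{eq:p2}) gives $h\ge t-2\varepsilon k-O(1)$. Taking $2\varepsilon<c$, we get $k=O(1)$ and $T=t+O(1)$.

The non-edges inside $V$ now have total weight at most $\lambda(K_T^{(4)})-\lambda=O(t^{-2})$. So $O(t^2)$ of them consist of big vertices. As $k=O(1)$, only $O(t^2)$ contain a small vertex. Thus $\binom T4\le m+O(t^2)$, which forces $T=t$. An edge not contained in $V$ could be moved into $V$ with a gain, so there is none. The bounds on $x$ follow from $x_i\le3/t$ and (\ref{eq:p2}). The lemma is proved.

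\medskip
For the rest of the paper, $B$ is the family of non-edges of an extremal 4-graph on $[t]$, and $a=|B|=N-s$. The vector $x$ is an optimal weighting with sum $t$. The pair $(B,x)$ maximizes
\[
\Phi_B(x)=\sigma_4(x)-\sum_{e\in B}x^e
\]
over all families of $a$ sets and all nonnegative weights with sum $t$. Put $M_i=\sum_{e\in B,\,i\in e}x^{e\setminus\{i\}}$. The partial derivatives of $\Phi_B$ at $x$ are equal, so
\begin{equation}\label{eq:kkt}
M_i-M_j=(x_j-x_i)\,\sigma_2\bigl((x_l)_{l\ne i,j}\bigr)=(x_j-x_i)(N+O(n)).
\end{equation}
Moreover,
\begin{equation}\label{eq:thr}
x^e<x^f\qquad\text{whenever } e\in B,\ f\notin B.
\end{equation}
Indeed, exchanging $e$ and $f$ gives $x^e\le x^f$. If equality held, $x$ would also be optimal after the exchange. But the exchange raises one partial derivative and lowers another.

\section{Proof of Lemma \ref{lem:pair}}\label{sec:pair}

Label the vertices so that $x_1\le\dots\le x_t$. By (\ref{eq:thr}), $B$ is shifted, so its degrees satisfy $b_1\ge\dots\ge b_t$. Suppose the lemma fails along a sequence $t\to\infty$. We may assume that $a/n$ has a limit in $[0,\infty]$, and we treat the three possibilities in turn.

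\subsection{$a/n\to\infty$}

Let $\xi=1+O(1/n)$ be the mean of $x_3,\dots,x_t$, and put $z_i=x_i-\xi$ for $i\ge3$. Let $d_i$ count the members of $B$ in which $i$ is one of the two largest elements. For fixed $J$, we have $d_i\le J^2t$ if $i\le J$, and $d_i\le b_i\le4a/J$ otherwise. Hence $\max d_i=o(a)$ and $\|d\|=o(a)$. A set whose two largest elements are $i,j$ has weight at least $x_1x_2x_ix_j$. So
\[
\sum_{e\in B}x^e\ge ax_1x_2\xi^2-o(ax_1)\|z\|.
\]
For $0\le v\le3$, put $\xi_v=(t-x_1-v)/n$ and
\[
\phi(v)=\sigma_4(x_1,v,\xi_v,\dots,\xi_v)-ax_1v\xi_v^2 .
\]
This is a value of $\Phi_{B'}$ for any family $B'$ of $a$ sets containing $\{1,2\}$, so $\Phi_B(x)\ge\max\phi$. Put $\eta=ax_1/N$, and note that $0<\eta\le x_1$. By (\ref{eq:newton}) and Lemma \ref{lem:support},
\[
\Phi_B(x)\le\phi(x_2)-\Omega(N)\|z\|^2+o(N\eta)\|z\|.
\]
It follows that $\|z\|=o(\eta)$ and $\max\phi-\phi(x_2)=o(N\eta^2)$.

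Now $\phi'(v)=(1+o(1))N(\xi_v-v)-(1+o(1))N\eta$. If $\xi-x_2\le\eta/4$, then $\phi'\le-N\eta/3$ on $[x_2-\eta/4,x_2]$, which contradicts the last estimate. So $x_2<\xi-\eta/4$, while $x_i=\xi+o(\eta)$ for all $i\ge3$. Thus each of the $N$ sets containing $\{1,2\}$ is lighter than every other 4-set. Since $a<N$, (\ref{eq:thr}) shows that all members of $B$ contain $\{1,2\}$, a contradiction.

\subsection{An expansion for $a=O(n)$}

Let $\beta=(\beta_e)$ be a complex vector indexed by the 4-subsets of $[t]$. We identify a family with its indicator vector. Put $b_i=\sum_{e\ni i}\beta_e$, $b(e)=\sum_{i\in e}b_i$, $P_2(\beta)=\sum b_i^2$ and
\begin{equation}\label{eq:Q}
Q(\beta)=\sum_e\beta_e\sum_{\{i,j\}\subset e}b_ib_j=\frac12\Bigl(\sum_e\beta_e\,b(e)^2-\sum_ib_i^3\Bigr).
\end{equation}

\begin{lemma}\label{lem:exp}
Fix $K$. There is a holomorphic function $R$ on $\|\beta\|_1<2Kn$, invariant under permutations of $[t]$, with the following properties.
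\begin{enumerate}
\item $R=O(\|\beta\|_1^3/n^3)$. For $\|\beta\|_1\le Kn$, its first and second partial derivatives are $O(n^{-1})$ and $O(n^{-2})$.
\item If $a\le Kn$, then $B$ maximizes $V=P_2-\frac2NQ+R$ among families of $a$ sets. Also $x^e=1-b(e)/N+O(n^{-2})$ for every 4-set $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(\delta)$ be the sum of the last three terms in the first line of (\ref{eq:newton}), with $k=t$. On the hyperplane $\sum\delta_i=0$, the critical points of $\sigma_4(\one+\delta)-\sum\beta_e(\one+\delta)^e$ are the fixed points of
\[
\delta\longmapsto\frac1N\,\Pi\,\nabla\Bigl(\rho(\delta)-\sum_e\beta_e(\one+\delta)^e\Bigr).
\]
Let $\alpha=\|\beta\|_1<2Kn$. On any ball $\|\delta\|_1\le\epsilon$ with $\epsilon=O(1/n)$, this map has $\ell^1$ Lipschitz constant $O((\alpha+t\epsilon)/N)$. It sends $0$ to $-\Pi b/N$. So for every large constant $K'$ it has a unique fixed point in $\|\delta\|_1\le K'/n$. This point is a uniform limit of polynomials in $\beta$, hence holomorphic, and
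\[
\|\delta+\Pi b/N\|_1=O(\alpha^2/N^2).
\]
Substituting, and using $\Pi b=b-\frac4t(\sum\beta_e)\one$, we find that the critical value is
\[
\binom t4-\sum_e\beta_e+\frac1{2N}\Bigl(P_2-\frac{16}t\bigl(\textstyle\sum_e\beta_e\bigr)^2-\dfrac2NQ+R\Bigr),
\]
where $R=O(\alpha^4/N^2+t\alpha^3/N^2+\alpha^3/(tN))=O(\alpha^3/n^3)$. Cauchy's estimates give the bounds on the derivatives.

For any family of $a$ sets, the critical point is a positive weighting. For $B$, summing (\ref{eq:kkt}) over $i$ with $j=t$ gives $\|x-\one\|_1=O(a/N)$. So $x$ is the critical point just found, and part 2 follows.
\end{proof}

Let $L$ consist of the first $a$ sets in lexicographic order. All of them contain $\{1,2\}$. In both remaining cases we show that $V(B)<V(L)$.

\subsection{$a/n\to0$}

Here the members of $L$ share three points. With $\nu$ as in Lemma \ref{lem:nu} for $B$,
\[
V(B)-V(L)\le-2\nu+O(a^3/n^2).
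\]
This is negative if $\nu>0$, so $\nu=0$. As $B$ has no common pair, it consists of four or five 4-subsets of a 5-set. Then $P_2(B)=P_2(L)$, and $b(e)=3a+1$ for every member of either family. For $a=4$ and $a=5$, the sum $\sum b_i^3$ equals $172$ and $320$ for $B$, against $196$ and $380$ for $L$. So $Q(B)\ge Q(L)+12$, and $V(B)-V(L)\le-24/N+O(n^{-3})<0$.

\subsection{$a/n\to\theta\in(0,\infty)$}

We use a theorem of Das, Gan and Sudakov \cite[Theorem 1.8]{DGS}, in the following special case. For fixed $K$ and large $t$, among families of $a\le Kt$ four-element subsets of $[t]$, the lexicographic segment maximizes $I_3$. For families of size $a$ we have $P_2=2a^2+2a+2I_3-2I_1-4I_0$. Hence Lemma \ref{lem:exp} gives
\begin{equation}\label{eq:gap}
0\le P_2(L)-P_2(B)\le\frac2N\bigl(Q(L)-Q(B)\bigr)+O(1)=O(n).
\end{equation}
In particular, $I_3(B)=I_3(L)-O(n)$ and $I_0(B)+I_1(B)=O(n)$.

Divide $B$ into \emph{rows} according to the three smallest elements of a member, which form the \emph{kernel} of the row. Since $B$ is shifted, all elements of kernels are $O(\sqrt n)$. If the rows have lengths $\ell_i$, then (\ref{eq:diag}) gives $I_3(B)=\frac12\sum\ell_i^2+o(n^2)$. The same holds for $L$. As $\ell_i\le t$ and $\sum\ell_i=a$, convexity shows that the rows of $B$ have the same limiting lengths as those of $L$. That is, $\lfloor\theta\rfloor$ rows have length $n+o(n)$, one more has length $(\theta-\lfloor\theta\rfloor)n+o(n)$ if $\theta$ is not an integer, and the others contain $o(n)$ sets in all. Call the rows of linear length \emph{long}.

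The kernels of the long rows form a shifted family. Any two of them share two points, because $I_0+I_1=O(n)$. So they are either the triples $\{1,2,i\}$ with $3\le i\le j+2$, for some $j\ge1$, or three or four triples in $[4]$.

In the second case, let $\ell_1,\dots,\ell_4$ be the lengths of the rows whose kernels omit $1,\dots,4$. In both $B$ and $L$, almost every member $e$ of a long row of length $\ell$ has $b(e)=2a+\ell+o(n)$. By (\ref{eq:Q}),
\[
2Q(B)-2Q(L)=2a^3+\sum\ell_i^3-\sum(a-\ell_i)^3+o(n^3)=6\sigma_3(\ell_1,\dots,\ell_4)+o(n^3).
\]
This is $\Omega(n^3)$, contrary to (\ref{eq:gap}).

So the kernels are the triples $\{1,2,i\}$ with $i\in W=\{3,\dots,j+2\}$. Some $e\in B$ does not contain $\{1,2\}$, and it has $b(e)\le2a+o(n)$. Any set $f$ containing a long kernel has $b(f)\ge2a+\Omega(n)$. By (\ref{eq:thr}) and Lemma \ref{lem:exp}, every such $f$ belongs to $B$. Let $B_0$ be the family of these sets $f$, and write $B=B_0\cup D$ with $u=|D|=o(n)$. The family $L$ also contains $B_0$, and the members of $L\setminus B_0$ share the points $1,2,j+3$.

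Let $b^0$ be the degree vector of $B_0$. The function $V-P_2$ has first derivatives $O(1)$ and second derivatives $O(1/n)$. Thus
\begin{equation}\label{eq:taylor}
V(B_0\cup D)=V(B_0)+\sum_{e\in D}\omega(e)+P_2(D)+O(u^2/n),\qquad
\omega(e)=2b^0(e)+\partial_e(V-P_2)(B_0),
\end{equation}
and likewise for $L$. Call a set \emph{regular} if an automorphism of $B_0$ maps it to $\{1,2,j+3,j+4\}$. All regular sets have the same value $\omega^*$ of $\omega$, and all members of $L\setminus B_0$ are regular.

In $B_0$, vertices $1$ and $2$ have degree $a_0=jn-\binom{j+1}2$, the vertices of $W$ have degree $n-1$, and the others have degree $j$. A regular set has $b^0(e)=2a_0+2j$. An irregular set outside $B_0$ is of one of two kinds.

\emph{First kind:} $b^0(e)\le(2j-1)n+O(1)$. Then $\omega(e)\le\omega^*-n$.

\emph{Second kind:} $j\in\{2,3\}$, and $e$ contains $W$ and exactly one of $1,2$. Then $b^0(e)=2a_0+3<2a_0+2j$. For any $e$, (\ref{eq:Q}) gives
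\[
2\,\partial_eQ(B_0)=b^0(e)^2+2(2j+1)n\,b^0(e)-3\sum_{i\in e}(b_i^0)^2+O(n).
\]
For a set of the second kind, this exceeds its value at a regular set by $3j(j-1)n^2+O(n)$. Hence $\omega(e)\le\omega^*-1$. Such a set shares at most two points with any regular set.

If $D$ has a set of the first kind, (\ref{eq:taylor}) and Lemma \ref{lem:nu} give $V(B)-V(L)\le-n+o(n)$. If it has none of these but $u'\ge1$ sets of the second kind, they give
\[
V(B)-V(L)\le-u'-2u'(u-u')+o(u)\le-u+o(u).
\]
So all members of $D$ are regular. For $j\ge2$ they then contain $\{1,2\}$, a contradiction.

Finally let $j=1$. Each member of $D$ has exactly two points in $\{1,2,3\}$. By (\ref{eq:taylor}) and Lemma \ref{lem:nu}, any two members share three points. Since $B$ has no common pair, it follows that $u\in\{2,3\}$ and that all members of $D$ have the same two points outside $\{1,2,3\}$. Then $P_2(B)=P_2(L)$. If $d_1,d_2,d_3$ are the degrees of $1,2,3$ in $D$, then (\ref{eq:Q}) gives
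\[
2Q(B)-2Q(L)=3n\,(2u^2-d_1^2-d_2^2-d_3^2)+O(1)\ge6n-O(1).
\]
The first derivatives of $R$ at $B_0$ agree on regular sets, so $R(B)-R(L)=O(n^{-2})$. Therefore $V(B)<V(L)$, and Lemma \ref{lem:pair} is proved.

\section{Proof of Lemma \ref{lem:link}}\label{sec:link}

\subsection{A perturbation of $P_2$}

Let $G(H)$ be extremal. With $x'=(x_3,\dots,x_t)$, its weight is
\[
\sigma_4(x')+(x_1+x_2)\sigma_3(x')+x_1x_2\sum_{ij\in H}x_ix_j .
\]
As $s\ge1$, we have $x_1=x_2$. Rescale $x$ so that $x'$ has mean $1$, and put $y=x_1$. For $i\ge3$ we have $M_i=O(n)$. So (\ref{eq:kkt}) gives first $x_i=1+O(1/n)$ and then
\begin{equation}\label{eq:y}
y=\frac N{N+a}+O(1/n).
\end{equation}
We keep $y$ fixed and vary only $H$ and $x'$. Put $\kappa=\bigl(\binom{n-2}2+2y(n-2)\bigr)/y^2$, so that $(\frac12-o(1))n^2\le\kappa\le(2+o(1))n^2$. Write $x'=\one+w/\kappa$. Then $w$ lies in
\[
\mathcal W=\{w:\textstyle\sum w_i=0,\ \|w\|_\infty\le K_0n\}
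\]
for an absolute constant $K_0\ge10$. For a graph $F$ with degree vector $d_F$ and adjacency matrix $A_F$, define
\[
\Psi_F(w)=2d_F\cdot w-\|w\|^2+\frac1\kappa\,w^TA_Fw+\rho(w),\qquad\psi(F)=\max_{\mathcal W}\Psi_F .
\]
Here $\rho=c_3p_3+c_4(p_2^2-2p_4)$, where $c_3=2(n-3+2y)/(3y^2\kappa^2)=O(n^{-3})$ and $c_4=1/(4y^2\kappa^3)=O(n^{-6})$. By (\ref{eq:newton}), when $|F|=s$ the weight of $G(F)$ is a constant plus $y^2\Psi_F(w)/(2\kappa)$. So $H$ maximizes $\psi$ among graphs with $s$ edges.

On $\mathcal W$, the gradient of $\rho$ has entries $O(1/n)$ and its Hessian has norm $O(n^{-2})$. Hence $\Psi_F$ has Hessian $-2I+O(1/n)$ and is strictly concave. The map $w\mapsto\Pi(d_F+A_Fw/\kappa+\frac12\nabla\rho(w))$ sends $\mathcal W$ to vectors within $O(1)$ of $\Pi d_F$ in each coordinate. It has a fixed point, which is the maximizer $w_F$. Thus
\begin{equation}\label{eq:w}
\|w_F-\Pi d_F\|_\infty=O(1),\qquad 0\le\psi(F)-\Psi_F(w)\le\|\Pi\nabla\Psi_F(w)\|^2\quad(w\in\mathcal W).
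\end{equation}

If $F'$ arises from $F$ by moving one edge, then
\[
\psi(F')\ge\Psi_{F'}(w_F)=\psi(F)+P_2(F')-P_2(F)+O(1).
\]
Differences of $P_2$ between graphs of equal size are unchanged by complementation. So both $F=H$ and $F=\overline H$ satisfy
\begin{equation}\label{eq:lip}
P_2(F')\le P_2(F)+O(|F\setminus F'|)\qquad\text{whenever }|F'|=|F|.
\end{equation}

\subsection{Reduction to at most half a row}

By (\ref{eq:thr}), $H$ is a threshold graph, so its vertices split into a clique and an independent set. Choose $F\in\{H,\overline H\}$ whose clique has size $k\le n/2$. Let the independent set have size $h=n-k$. Suppose there are $\tau h$ edges between the two, and put $c=k-\tau$.

For $k\ge1$, let $r_i$ and $c_j$ be the row and column sums of the $k\times h$ matrix of these edges. Projecting this matrix onto its row and column averages gives
\[
\frac1h\sum r_i^2+\frac1k\sum c_j^2\le\tau h+\frac{\tau^2h}k.
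\]
Since $\sum c_j^2\ge\tau^2h$ and $h\ge k$, we get $\sum r_i^2+\sum c_j^2\le\tau h^2+\tau^2h$. This is trivial when $k=0$. Put $I(F)=2n|F|-P_2(F)$, and define $q,p\ge0$ by $q^2=h^2+2hc$ and $p^2=n^2-q^2=2|F|+k$. The last bound gives
\[
I(F)+O(n^2)\ge\tau q^2+c^2h=q^2(n-q)+c^2h\,\frac{q-c}{h+c+q}.
\]
The quasi-star and the quasi-complete graph with $|F|$ edges have, up to $O(n^2)$,
\[
I=q^2(n-q)=\frac{p^2q^2}{n+q}\qquad\text{and}\qquad I=p^2(n-p)=\frac{p^2q^2}{n+p},
\]
respectively. By (\ref{eq:lip}), $I(F)$ exceeds neither of these by more than $O(n^2)$. As $q-c\ge h/2$, we conclude that $c=O(\sqrt n)$ and $p\le q+O(1)$. Hence, for an absolute constant $K_1\ge1$,
\begin{equation}\label{eq:half}
|F|\le N/2+K_1n\qquad\text{and}\qquad k\le0.3n.
\end{equation}

Let $X$ consist of the clique vertices with at most $h/2$ non-neighbours, and let $Y$ be the set of all other vertices. At most $2c$ clique vertices lie in $Y$. From now on $k=|X|$ and $h=|Y|$, and $\Sigma$ is the copy of $\Sigma_k$ with hub set $X$. Then $F$ arises from $\Sigma$ by deleting a set $D^-$ of edges between $X$ and $Y$ and adding a set $D^+$ of edges inside $Y$.

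Each of $D^\pm$ has $O(n^{3/2})$ edges and maximum degree at most $(\frac12+o(1))h$. In each, only a fraction $O(n^{-0.3})$ of the edges can join two vertices of degree at least $n^{0.9}$. So $P_2(D^\pm)\le(\frac12+o(1))h|D^\pm|$. With $u=|D^+|+|D^-|$ and $v=|D^+|-|D^-|$,
\begin{align*}
P_2(F)&\le P_2(\Sigma)+4k|D^+|-2(n-1+k)|D^-|+P_2(D^+)+P_2(D^-)\\
&\le P_2(\Sigma)+(n+3k)v-(\tfrac12-o(1))hu.
\end{align*}
Adding to $\Sigma$ a star with $\ell$ edges inside $Y$ raises $P_2$ by $(n+3k)\ell-\ell(h-\ell)+\ell$. The quasi-star $F'$ with $|F|$ edges differs from $\Sigma$ by $O(\sqrt n)$ complete rows of this kind and one partial row. Hence
\[
P_2(F')\ge P_2(\Sigma)+(n+3k)v-h^2/4-o(nu+n^2),
\]
and we may label $F'$ so that $|F\setminus F'|\le2u$. Now (\ref{eq:lip}) gives
\begin{equation}\label{eq:u}
u\le(\tfrac12+o(1))h.
\end{equation}
In $F$, the ends of a pair in $D^-$ have degree sum at least $n+k-|D^-|-2$. The ends of a pair in $D^+$ have degree sum at most $2k+|D^+|+1$. The difference is $\Omega(n)$, so exchanging two such pairs would contradict (\ref{eq:lip}). Hence $D^+$ or $D^-$ is empty.

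\subsection{Breaking the ties}

We now have $H=H_0+\epsilon D$ with $\epsilon=\pm1$, where $H_0=\Sigma$ if $F=H$ and $H_0=\overline\Sigma$ otherwise. The $u$ edges of $D$ lie either all inside $Y$ or all between $X$ and $Y$. We compare $D$ with the other sets of $u$ edges of the same type. Below, ``const'' denotes quantities that are the same for all these sets.

The vector $w^0=w_{H_0}$ is unique, so it takes constant values $w_X$ on $X$ and $w_Y$ on $Y$. Put $g=d_D+A_Dw^0/\kappa$. For $z$ with sum $0$,
\[
\Psi_H(w^0+z)=\text{const}+2\epsilon\,g\cdot z-\|z\|^2+E(z),
\]
where
\[
E(z)=\frac1\kappa\,z^TA_Hz+\rho(w^0+z)-\rho(w^0)-\nabla\rho(w^0)\cdot z.
\]
Take $z=\epsilon\Pi g$, so that $\|z\|_1=O(u)$. Then $E(z)=O(u^2/n^2)$ and $\|\nabla E(z)\|^2=O(u^2/n^3)$. The sum of the entries of $g$ is constant, so (\ref{eq:w}) gives
\begin{equation}\label{eq:local}
\psi(H)=\text{const}+\|g\|^2+E(\epsilon\Pi g)+O(u^2/n^3)=\text{const}+\|g\|^2+O(u^2/n^2).
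\end{equation}
Put $\xi_X=1+w_X/\kappa$ and $\xi_Y=1+w_Y/\kappa$. Let $\nu$ count the pairs of disjoint edges of $D$.

\subsubsection{$D$ lies inside $Y$}

Here $g=\xi_Yd_D$, so $\|g\|^2=\text{const}-2\xi_Y^2\nu$. A star with $u$ edges fits in $Y$. By (\ref{eq:local}) and Lemma \ref{lem:nu}, $\nu=0$, so $D$ is a star or a triangle.

To decide between these when $u=3$, we compare the values of $E(\epsilon\Pi g)$. The two vectors $z=\epsilon\Pi g$ have the same sum and the same sum of squares on each of $X$ and $Y$. So $z^TA_{H_0}z$ and $\nabla\rho(w^0)\cdot z$ agree. The values of $p_2(w^0+z)$ also agree, while those of $p_3$ and $p_4$ differ by $O(1)$ and $O(n)$. Thus the values of $\rho(w^0+z)$ differ by $O(n^{-3})$. Finally, $z^TA_Dz$ is $24+O(1/n)$ for the triangle and $18+O(1/n)$ for the star. So $\psi$ at the triangle minus $\psi$ at the star equals $6\epsilon/\kappa+O(n^{-3})$. The triangle wins if $F=H$, and the star wins if $F=\overline H$.

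\subsubsection{$D$ lies between $X$ and $Y$}

Let $\pi_X$ and $\pi_Y$ count the pairs of edges of $D$ that meet in $X$ and in $Y$. Then $\|g\|^2=\text{const}+2\xi_Y^2\pi_X+2\xi_X^2\pi_Y$ and $\pi_X+\pi_Y+\nu=\binom u2$. A star with $u$ edges centred in $X$ always fits. By (\ref{eq:local}), the advantage of $D$ over this star is
\begin{equation}\label{eq:adv}
2(\xi_X^2-\xi_Y^2)\pi_Y-2\xi_Y^2\nu+O(u^2/n^2).
\end{equation}
By (\ref{eq:w}), $\xi_X^2-\xi_Y^2=\pm(2+o(1))h/\kappa$, with the plus sign exactly when $F=H$.

Suppose $\nu>0$. In a bipartite graph at most two edges meet both of two disjoint edges, so $\nu\ge\max\{1,u-3\}$. For $u\le5$, (\ref{eq:adv}) is then negative. For $u\ge6$ we have $\nu\ge u/2$, while $\pi_Y\le uk/2$ and (\ref{eq:half}) give
\[
|\xi_X^2-\xi_Y^2|\,\pi_Y\le(2+o(1))\,\frac{hk}{n^2}\,u\le0.43u.
\]
Again (\ref{eq:adv}) is negative. So $D$ is a star.

For a star centred in $Y$ with $u\ge2$, the first term of (\ref{eq:adv}) has order $u^2/n$ and decides the sign. Such a star fits exactly when $u\le k$. Thus for $u\ge2$ the centre of $D$ lies in $Y$ if $F=H$ and $u\le k$, and it lies in $X$ otherwise.

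\subsubsection{Identifying $H$}

If $F=\overline H$, then $H$ is a clique on $Y$ with a star removed, or with one more vertex joined to part of it. In both cases $H\cong\QC(n,s)$.

Suppose $F=H$. If $D\ne\emptyset$ lies inside $Y$, then $|\Sigma_{k+1}|-s=h-1-u>k+1$ by (\ref{eq:half}) and (\ref{eq:u}). So rule (a) does not apply, and $H$ is given by rule (b) if $u=3$ and by rule (c) otherwise. In the remaining cases $|\Sigma_k|-s=u$ and $s-|\Sigma_{k-1}|=h-u>3$. Then $H$ is given by rule (a) if $2\le u\le k$ and by rule (c) otherwise. So $H\cong\QS^*(n,s)$.

The bounds on $s$ follow from (\ref{eq:half}). This proves Lemma \ref{lem:link}.

\section{Proofs of Theorem \ref{thm:which} and Corollaries \ref{cor:FF} and \ref{cor:density}}

Parts 1 and 2 of Theorem \ref{thm:which} follow from Lemmas \ref{lem:support}, \ref{lem:pair} and \ref{lem:link}. For part 3, let $G(H)$ be extremal with $s=N/2+O(n)$. By (\ref{eq:y}), $y=\frac23+O(1/n)$ and $\kappa=\frac98n^2+O(n)$. Applying (\ref{eq:w}) at $w=\Pi d_F$ gives, for every $F$ with $s$ edges,
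\[
\psi(F)=P_2(F)-\frac{4s^2}n+\frac1\kappa\,(\Pi d_F)^TA_F(\Pi d_F)+O(n).
\]
The graph $\QC(n,s)$ differs in $O(n)$ edges from a clique of order $n/\sqrt2+O(1)$. Its quadratic form is therefore
\[
\frac12\Bigl(\frac1{\sqrt2}-\frac12\Bigr)^2n^4+O(n^3)=\frac{3-2\sqrt2}8\,n^4+O(n^3).
\]
The complement of $\QS^*(n,s)$ is equally close to such a clique. Complementation reverses the sign of the form, up to $O(n^3)$. Hence
\[
\psi(\QS^*(n,s))-\psi(\QC(n,s))=S(n,s)-C(n,s)-\gamma n^2+O(n).
\]
Since $H$ is one of these two graphs and maximizes $\psi$, part 3 follows.

For Corollary \ref{cor:FF}, note that $\QS^*(n,s)\cong\QC(n,s)$ when $s\le3$. For $4\le s<N/2$, the graph $\QS^*(n,s)$ has a vertex of degree at least $\min\{s,n-2\}$, and $\QC(n,s)$ has none. So Lemma \ref{lem:link} shows that $G(\QC(n,s))$ is not extremal when $4\le s<N/2-K_1n$. The last assertion is part 2 of the theorem.

For Corollary \ref{cor:density}, we adapt the equidistribution argument of \cite{AFNW}. The conjecture fails at $s=4$. The difference $S(n,s)-C(n,s)$ is antisymmetric about $N/2$ and changes by $O(n)$ at each step. So it is $O(n)$ at $s=\lceil N/2\rceil$, where the conjecture holds by part 3. It suffices to find a larger $s$ at which it fails.

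Let $z=\frac12+\sqrt{N+\frac14}$, so that $\binom z2=N/2$. Put $k=\lfloor z\rfloor$, $\theta=z-k$ and $b=N/2-\binom k2=\theta n/\sqrt2+O(1)$. Suppose $\theta<\sqrt2-1$, so that $2b<k$, and take $s=N/2+b$. Then $\QS(n,s)$ is the complement of a $k$-clique, and $\QC(n,s)$ is a $k$-clique with one more vertex of degree $2b$. A direct count gives
\[
S(n,s)-C(n,s)=4b(n-k-b)-2b=2\theta(\sqrt2-1-\theta)\,n^2+O(n).
\]
Since $\gamma=\frac29(\sqrt2-1)^2$, the coefficient of $n^2$ exceeds $\gamma$ exactly when
\[
\Bigl|\frac{\theta}{\sqrt2-1}-\frac12\Bigr|<\frac{\sqrt5}6 .
\]
If $\theta$ lies in a fixed closed subinterval of this range and $t$ is large, part 3 shows that the conjecture fails at $s$. Finally $z=(n-\frac12)/\sqrt2+\frac12+o(1)$, so $\theta$ is equidistributed in $[0,1)$ by Weyl's theorem \cite{We}. The range above has length $\frac{\sqrt5}3(\sqrt2-1)$, and the corollary follows.

\end{document}
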